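\documentclass[11pt]{amsart}
\usepackage{amsfonts, latexsym, amssymb, amsmath}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gi}{\mathfrak{i}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\spn}{span}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
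\newtheorem{Rem}[The]{Remark}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Exa}[The]{Example}

\begin{document}
\title[Topological dimension and Hausdorff measure]{Topological dimension and
Hausdorff measure in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\textsc{Abstract.}}
{\small
Gromov's dimension comparison problem asks for the least Hausdorff dimension
of a compact set of given topological dimension in a Carnot-Carath\'eodory space.
We solve it, in every dimension, for the nilradicals of all parabolic subgroups
of split real semisimple groups, for all jet groups and for the two step groups
defined by graphs. In these groups the minimum is attained by a homogeneous subgroup,
and the Hausdorff measure in the critical dimension is always positive.
The result covers the unitriangular groups, the free two step groups and all
stratified groups of dimension at most five. The proofs rest on a form of Chow's
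theorem for arbitrary compact sets, which also gives a lower bound in every
stratified group.
}\end{quote}
\tableofcontents

\parbox{13cm}{{\em Keywords:} stratified groups, topological dimension,
Hausdorff measure, flag manifolds, Gromov's dimension comparison problem}

\vskip.2truecm

\parbox{11cm}{{\em Mathematics Subject Classification}:
28A78 (22E25, 53C17, 55M10)}

\section{Introduction}

In a stratified group, submanifolds with the same topological dimension may have
different Hausdorff dimensions. The relevant invariant is the degree, introduced
by Gromov in 0.6~B of \cite{Gr} and studied by Magnani and Vittone in \cite{MagVit}.
Magnani \cite{Mag10} proved that in two step groups the Hausdorff dimension of a
$C^{1,1}$ submanifold equals its degree, and obtained an area formula. Related
results are in \cite{LeDM}, \cite{Mag19}, \cite{CEM}.
At a point of maximum degree, a $C^{1,1}$ submanifold blows up to a homogeneous
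subgroup of the same dimension and degree, \cite{MagVit}. Hence the least degree
of a $k$-dimensional $C^{1,1}$ submanifold of $\G$ is the algebraic quantity
\[
\sigma_k(\G)=\min\big\{d(H)\mid H\ \mbox{is a $k$-dimensional homogeneous
subgroup of}\ \G\big\},
\]
where the degree $d(H)$ is also the Hausdorff dimension of $H$.

The dimension comparison problem behind these works makes sense without any
regularity, see Section 0.6 of \cite{Gr}. Writing $\dim$ for the topological dimension
and $\dim_H$ for the Hausdorff dimension with respect to the Carnot-Carath\'eodory
distance, one has to find
\[
\beta_k(\G)=\inf\big\{\dim_H S\mid S\subset\G\ \mbox{is compact and}\ \dim S=k\big\}.
\]
Clearly $\beta_k\leq\sigma_k$. The question is whether a wild set, which has no
tangent spaces and to which the Frobenius theorem does not apply, can do better
than all subgroups. In Euclidean spaces it cannot, by Szpilrajn's theorem.

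Let $q$ and $Q$ be the topological and the Hausdorff dimension of $\G$, and let
$d_1\leq\cdots\leq d_q$ be the degrees of the vectors of a graded basis.
Balogh, Tyson and Warhurst \cite{BTW} solved the version of the problem in which
$\dim$ is replaced by the Euclidean Hausdorff dimension. Their theorem gives
$\beta_k\geq d_1+\cdots+d_k$, a bound which does not see the Lie brackets.
The sharp results known to us are due to Gromov, see \cite{Gr} and the exposition
in \cite{Pan}. He proved that $\beta_{q-1}=Q-1$, and that $\beta_{q-j}\geq Q-j$
when $j$-dimensional polyhedra can be approximated by families of horizontal ones.
This settles the Heisenberg groups $\H^n$, where $\beta_k=k$ for $k\leq n$ and
$\beta_k=k+1$ for $k>n$. The approximation comes from an h-principle and needs
many horizontal submanifolds. A free two step group, for instance, does not
contain a single smooth horizontal surface.

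Our main result solves the problem in all dimensions for three classes of groups,
defined in Section~\ref{basicn}. The {\em split flag groups} are the nilradicals of
parabolic subgroups of split real semisimple Lie groups. The {\em jet groups} are
the spaces $J^\nu(\R^p,\R^r)$. The {\em graph groups} are obtained from a free two
step group by requiring some pairs of generators to commute.

\begin{The}\label{main}
Let $\G$ be a direct product of split flag groups, jet groups and graph groups.
Then every $\sigma$-compact set $S\subset\G$ with $\dim S\geq k$ satisfies
\begin{equation}\label{sharp}
\mcH^{\sigma_k(\G)}(S)>0.
\end{equation}
In particular, $\beta_k(\G)=\sigma_k(\G)$ for every $k=0,\ldots,q$.
\end{The}

There is no bound on the step or on the number of generators of these groups.
They include all groups of unitriangular or block unitriangular real matrices,
the free two step groups, the model filiform groups and the Engel and Cartan groups.
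The proof also identifies the minimizing subgroups.

\begin{Cor}\label{formulae}
In the notation of Definitions~\ref{flagg}, \ref{jetg} and \ref{graphg},
we have
\begin{eqnarray}
\beta_k&=&\min\Big\{\sum_{\alpha\in\Phi_w}|\alpha|\ \Big|\ w\in\cW,\ \#\Phi_w=k\Big\}
\label{fflag}\\
\beta_k&=&d_{j+1}+\cdots+d_{j+k},\quad\mbox{where}\quad j=\min\{p,q-k\},
\label{fjet}\\
\beta_k&=&2k-\max\big\{\#T\ \big|\ T\ \mbox{is a set of vertices},\ \#T+e(T)\leq k\big\}
\label{fgraph}
\end{eqnarray}
for split flag groups, jet groups and graph groups, respectively.
\end{Cor}

For example, in a free two step group a $k$-dimensional compact set has Hausdorff
dimension at least
\[
2k-\Big\lfloor\frac{\sqrt{8k+1}-1}{2}\Big\rfloor,
\]
and this is optimal. In the first layer of such a group there is room for $k$
directions as soon as $k$ is at most the number of generators, and then
\cite{BTW} gives only the bound $k$. We also obtain the full list of
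possible pairs of dimensions.

\begin{Cor}\label{pairs}
Let $\G$ be as in Theorem~\ref{main}, or let $\G$ be any stratified group of
dimension at most five, and let $0\leq k\leq q$. There exists a compact set
$S\subset\G$ with $\dim S=k$ and $\dim_HS=\beta$ if and only if
$\sigma_k(\G)\leq\beta\leq Q$.
\end{Cor}

Our method gives a lower bound in every stratified group. Let $X_1,\ldots,X_m$ be
a basis of the first layer $V_1$ of the Lie algebra $\cG$. For
$T\subset\{1,\ldots,m\}$, let $\gi_T$ be the ideal generated by the vectors $X_v$
with $v\notin T$. A homogeneous subspace $W\subset\cG$ is called {\em admissible}
if, for some $T$,
\[
W\cap V_1=\spn\{X_v\mid v\in T\}\qquad\mbox{and}\qquad W+\gi_T=\cG.
\]
The second condition is a weak form of closure under brackets. It requires $W$
to account for all the brackets of its own horizontal vectors that survive when the
other generators are set to zero.

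\begin{The}\label{general}
Let $\G$ be any stratified group and let $S\subset\G$ be $\sigma$-compact,
with $\dim S\geq k$. Then $\mcH^{d(W)}(S)>0$ for some $k$-dimensional admissible
subspace $W$. In particular,
\begin{equation}\label{univ}
\beta_k(\G)\geq d_2+\cdots+d_{k+1}\qquad\mbox{for every}\quad k<q.
\end{equation}
\end{The}

For $k=q-1$, estimate \eqref{univ} is Gromov's theorem on hypersurfaces.
It is sharp for every $k$ in the model filiform groups.
All these results come from the following topological statement.

\begin{The}\label{sweep}
Let $X_1,\ldots,X_m$ be smooth, complete and nowhere vanishing vector fields on
a manifold $P$, satisfying the Lie bracket generating condition. Let $A\subset P$
be a nonempty $\sigma$-compact set with $\dim A<\dim P$. Then, for some $i$, the
union of the integral curves of $X_i$ that meet $A$ has dimension at least $\dim A+1$.
\end{The}

For a smooth $A$ this says that the fields cannot all be tangent to $A$.
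For a general $A$, we show that if no flow raises the dimension, then the support
of the top dimensional cohomology of $A$ is locally invariant under all the flows, and
we conclude by Chow's theorem. The strength of Theorem~\ref{sweep} is that it
can be iterated, since it requires no regularity of the swept set.
We iterate it in a Lie group larger than $\G$. For a flag group this
shows that $S$ meets an open set of translates of a Schubert cell of codimension
at least $k$. Such a cell is a translate of a subgroup, whose complement is again a subgroup.
No approximation of polyhedra and no filling of cycles is needed.

Several ingredients have classical models. For coordinate vector fields in $\R^n$,
Theorem~\ref{sweep} amounts to N\"obeling's theorem on the projections of compact
sets, see \cite{Mar}. The use of Chow's theorem in codimension one, and the passage
from a family of transversals to a bound on the Hausdorff measure, are due to
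Gromov \cite{Gr}. Building Schubert varieties by successive sweeps along lines is the
construction of Bott, Samelson and Demazure \cite{Dem}. For jet groups, the range
$k\geq q-p$ lies within the scope of Gromov's approach, in view of the
abundance of horizontal maps studied in \cite{WY}.

We do not determine $\beta_k$ for all stratified groups, and we do not claim that
it always equals $\sigma_k$. Remark~\ref{limits} describes a six dimensional
group where our method leaves a gap.

\section{Basic notions}\label{basicn}

A {\em graded group} is a connected, simply connected Lie group $\G$ whose Lie
algebra is written as $\cG=V_1\oplus\cdots\oplus V_\iota$, with
$[V_i,V_j]\subset V_{i+j}$. It is {\em stratified} if $V_1$ generates $\cG$.
In that case the left translates of $V_1$ form the {\em horizontal subbundle}.
The dilation $\delta_r$ is the automorphism acting on $V_j$ as multiplication by $r^j$.
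We fix a continuous, left invariant distance on $\G$ that is multiplied by $r$ under
$\delta_r$. Any two such distances are bi-Lipschitz equivalent, and in a stratified
group the Carnot-Carath\'eodory distance is one of them, see \cite{FS}, \cite{LeD}.
We denote by $\mcH^a$ the associated Hausdorff measures and by $D_r$ the closed ball
of radius $r$ centered at the unit element. We often use that $\mcH^a(S)>0$ implies
$\mcH^b(S)>0$ for $0\leq b\leq a$.

\begin{Def}[Degree]{\rm
A subspace $W\subset\cG$ is {\em homogeneous} if it is the sum of the spaces
$W\cap V_j$. Its {\em degree} is $d(W)=\sum_jj\dim(W\cap V_j)$.
If $\gh$ is a homogeneous subalgebra, then $H=\exp\gh$ is a {\em homogeneous
subgroup} and we set $d(H)=d(\gh)$. For $n\leq q-\dim H$, we denote by $\omega_n(H)$
the sum of the $n$ smallest degrees in a graded basis of a homogeneous
complement of $\gh$.
}\end{Def}

The Hausdorff dimension of $H$, and of every ball in $H$, is $d(H)$.
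A nonzero homogeneous subalgebra contains a homogeneous subalgebra of codimension one,
so $\sigma_k$ is increasing in $k$. If $W$ is a homogeneous complement of $\gh$, then
\begin{equation}\label{split}
W\times H\ni(w,h)\lra\exp(w)\,h\in\G\quad\mbox{is a diffeomorphism}.
\end{equation}
Indeed, this mapping is a local diffeomorphism at the origin and commutes with dilations.

\begin{Def}[Split flag groups]\label{flagg}{\rm
Let $\gs=\ga\oplus\bigoplus_\alpha\gs_\alpha$ be the root decomposition of a split
real semisimple Lie algebra, so that all root spaces have dimension one.
Fix a system of simple roots and a nonempty subset $\Theta$ of it.
For a root $\alpha$, let $|\alpha|\in\Z$ be the sum of the coefficients of the
elements of $\Theta$ in the expansion of $\alpha$ in simple roots. The spaces
\[
V_j=\bigoplus_{|\alpha|=j}\gs_\alpha,\qquad j\geq1,
\]
are the layers of a stratified Lie algebra, see Chapter~3 of \cite{CS}.
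Its group is a {\em split flag group}. For $w$ in the Weyl group $\cW$ we set
\[
\Phi_w=\{\alpha\mid |\alpha|>0\ \mbox{and}\ w\alpha\ \mbox{is a negative root}\},
\qquad\gh_w=\bigoplus_{\alpha\in\Phi_w}\gs_\alpha.
\]
Then $H_w=\exp\gh_w$ is a homogeneous subgroup, of degree
$\sum_{\alpha\in\Phi_w}|\alpha|$.
}\end{Def}

\begin{Def}[Jet groups]\label{jetg}{\rm
Let $\nu,p,r\geq1$ and let $\cP_\nu$ be the space of polynomial mappings
$\R^p\lra\R^r$ of degree at most $\nu$. The {\em jet group} $J^\nu(\R^p,\R^r)$ is
$\R^p\times\cP_\nu$ with the product
\[
(x,u)(x',u')=\big(x+x',\,u+u'(\,\cdot-x)\big).
\]
The point $(x,u)$ represents the $\nu$-jet of $u$ at $x$, see \cite{Wh}.
The factor $\R^p$ lies in the first layer, and the homogeneous polynomials of degree
$i$ lie in the layer $V_{\nu+1-i}$. Thus, a vector $(\dot x,\dot u)$ is horizontal at
$(x,u)$ exactly when $\dot u$ is homogeneous of degree $\nu$ in the variable $\,\cdot-x$.
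}\end{Def}

\begin{Def}[Graph groups]\label{graphg}{\rm
The {\em graph group} of a finite simple graph has a basis consisting of a vector
$X_v\in V_1$ for each vertex and a central vector $Z_{vw}=-Z_{wv}\in V_2$ for each edge.
We have $[X_v,X_w]=Z_{vw}$ if $v$ and $w$ are adjacent, and $[X_v,X_w]=0$ otherwise.
For a set $T$ of vertices, $e(T)$ is the number of edges with both ends in $T$.
}\end{Def}

\begin{Def}[Extensions]\label{ext}{\rm
An {\em extension} of a stratified group $\G$ consists of a connected Lie group $\sG$
containing $\G$ as a closed subgroup, a transitive smooth action of $\sG$ on a
manifold $M$, and a point $o\in M$, with the following two properties.
\begin{enumerate}
\item
The mapping $u\lra uo$ is a diffeomorphism of $\G$ onto an open subset of $M$,
which we identify with $\G$.
\item
The horizontal subbundle of $\G$ extends to a $\sG$-invariant subbundle of $TM$.
\end{enumerate}
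}\end{Def}

Each $g\in\sG$ then restricts to a diffeomorphism between open subsets of $\G$
that preserves the horizontal subbundle. Such a diffeomorphism is locally bi-Lipschitz
for the Carnot-Carath\'eodory distance.

We now list the classical facts that we use. All spaces are subsets of second
countable manifolds, and $\dim\emptyset=-1$. For a locally compact space $Y$, we write
$H_c^l(Y)$ for sheaf cohomology with compact supports and integer coefficients.
We refer to \cite{HW}, \cite{Eng} for dimension theory and to \cite{Bre} for cohomology.

\begin{enumerate}
\item[(F1)]
The dimension of a countable union of $\sigma$-compact sets is the maximum of their
dimensions. In particular, a $\sigma$-compact set contains a compact set of the same
dimension. A subset of an $n$-manifold has dimension $n$ if and only if it has
interior points.
\item[(F2)]
If $Y$ is locally compact, its cohomology with compact supports and coefficients in
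any sheaf vanishes in degrees above $\dim Y$. If $l=\dim Y\geq0$, then $H_c^l(V)\neq0$
for some open set $V\subset Y$ (Alexandrov).
\item[(F3)]
If $Y$ is locally compact and $J'\subset J$ are nonempty open intervals, then
extension by zero $H_c^l(Y\times J')\lra H_c^l(Y\times J)$ is an isomorphism, and both
groups are isomorphic to $H_c^{l-1}(Y)$. By (F1) and (F2), it follows that
$\dim(Y\times\R^n)=\dim Y+n$ for every nonempty $\sigma$-compact $Y$.
\item[(F4)]
A subset of a Euclidean space with dimension at least $k$ has positive
$k$-dimensional Euclidean Hausdorff measure (Szpilrajn).
\item[(F5)]
Let $\ph$ be a Lipschitz mapping between graded groups and let $a,b\geq0$.
If $\mcH^b(Y)>0$ and $\mcH^a\big(S\cap\ph^{-1}(y)\big)>0$ for all $y\in Y$, then
$\mcH^{a+b}(S)>0$. This follows from Eilenberg's inequality, 2.10.25 of \cite{Fed}.
\end{enumerate}

The next lemma is a form of the theorems of Hurewicz and Va\u\i n\v ste\u\i n on
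mappings that lower dimension, see \cite{Eng}. We include a short proof of the
version we need.

\begin{Lem}\label{fibres}
Let $f$ be a continuous mapping of a compact set $K$ into a manifold $N$, and let
$\dim K\geq k\geq0$. Then there exist $0\leq i\leq k$ and a compact set $Y\subset N$
such that $\dim Y\geq k-i$ and $\dim f^{-1}(y)\geq i$ for every $y\in Y$.
\end{Lem}

{\sc Proof.}
Let $l=\dim K$ and choose an open set $V\subset K$ with $H_c^l(V)\neq0$.
The Leray spectral sequence of $f_{|V}$ gives $0\leq i\leq l$ such that
$H_c^{l-i}(N;\cF)\neq0$, where $\cF=R^i(f_{|V})_!\Z$ has stalks
$H_c^i\big(V\cap f^{-1}(y)\big)$.
The sheaf $\cF$ is the directed union of its subsheaves generated by finitely many local
sections. Each of these has a finite filtration whose quotients are generated by one
local section. Since cohomology with compact supports commutes with directed unions,
one such quotient $\cQ$ satisfies $H_c^{l-i}(N;\cQ)\neq0$.

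The points where $\cQ$ has nonzero stalk form a locally closed set $Y'$, and
$H_c^{l-i}(Y';\cQ)=H_c^{l-i}(N;\cQ)$. By (F2) we have $\dim Y'\geq l-i$. For $y\in Y'$
the stalk $\cF_y$ is nonzero, hence $\dim f^{-1}(y)\geq i$. We take a compact set
$Y\subset Y'$ of the same dimension as $Y'$, and we replace $i$ with $k$ if $i>k$. $\Box$

\section{Sweeping and dimension estimates}

We first prove the topological theorem. We then turn it into estimates of
Hausdorff measures and treat the three classes of groups.

\vskip.25truecm

{\sc Proof of Theorem~\ref{sweep}.}
By (F1) we may assume that $A$ is compact. Let $l=\dim A$ and let $A_i$ be the union
of the integral curves of $X_i$ that meet $A$. We suppose that
\begin{equation}\label{nogain}
\dim A_i\leq l\qquad\mbox{for every}\quad i=1,\ldots,m,
\end{equation}
and we show that $A$ has interior points, contradicting $\dim A<\dim P$.

For an open set $V\subset P$ put $h(V)=H_c^l(A\cap V)$. If $V\subset V'$, extension
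by zero gives a homomorphism $h(V)\lra h(V')$. By (F2), the last term of the
Mayer-Vietoris sequence
\[
h(V_1)\oplus h(V_2)\lra h(V_1\cup V_2)\lra H_c^{l+1}(A\cap V_1\cap V_2)
\]
vanishes. Moreover, $h$ commutes with directed unions of open sets. Therefore,
for every open cover of an open set $V$, the group $h(V)$ is generated by the
images of the groups associated with the members of the cover.

By (F2) we can fix an open set $U\subset P$ with $h(U)\neq0$. Define
\[
C=\big\{x\in U\ \big|\ h(V)\lra h(U)\ \mbox{is nonzero for every open $V$ with}\
x\in V\subset U\big\}.
\]
This set is closed in $U$ and contained in $A$. It is not empty, since otherwise
$U$ would be covered by open sets $V$ with $h(V)$ mapping to zero, and $h(U)$ would vanish.

We claim that $C$ is locally invariant under the flow of each $X_i$.
Let $x\in C$. Choose coordinates around $x$ in which $X_i=\partial_t$, defined on a
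neighbourhood of $O\times\overline J\subset U$. Here $O\subset\R^{\dim P-1}$ is open,
$J$ is a bounded open interval and $x=(y_0,t_0)\in O\times J$. The set
\[
Y=\big\{y\in O\ \big|\ (\{y\}\times\overline J)\cap A\neq\emptyset\big\}
\]
is closed in $O$, hence locally compact, and
\[
A\cap(O\times J)\subset Y\times J\subset A_i.
\]
Let $O'\subset O$ be an open neighbourhood of $y_0$, let $J'\subset J$ be any nonempty
open interval and put $Y'=Y\cap O'$. We have the commutative diagram
\[
\begin{array}{ccc}
H_c^l(Y'\times J')&\lra&H_c^l(Y'\times J)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
h(O'\times J')&\lra&h(O'\times J),
\end{array}
\]
where the horizontal arrows are extensions by zero and the vertical ones are
restrictions to closed subsets. The upper arrow is an isomorphism by (F3).
The cokernel of the right arrow embeds in $H_c^{l+1}\big((Y'\times J)\sm A\big)$,
which vanishes by \eqref{nogain} and (F2). Hence the lower arrow is surjective, and
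$h(O'\times J')$ and $h(O'\times J)$ have the same image in $h(U)$.
This image is nonzero, because $x\in C$. For each $t\in J$, the sets $O'\times J'$
with $t\in J'$ form a basis of neighbourhoods of $(y_0,t)$. We conclude that
$\{y_0\}\times J\subset C$, which proves the claim.

Since $C$ is closed in $U$, an arc of an integral curve of $X_i$ that lies in $U$ and
meets $C$ is contained in $C$. By the Chow-Rashevskii theorem, any two points of a
connected component of $U$ are joined within that component by finitely many
such arcs, see \cite{LeD}. Thus $C$ contains a component of $U$, and so does $A$. $\Box$

\vskip.25truecm

The following lemma converts the topological dimension of a projection into a
bound on the Hausdorff measure. The subgroup need not be normal.

\begin{Lem}\label{proj}
Let $H$ be a homogeneous subgroup of a graded group $\G$ and let $\pi:\G\lra\G/H$ be
the projection. If $S\subset\G$ is $\sigma$-compact and $\dim\pi(S)\geq n$,
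then $\mcH^{\omega_n(H)}(S)>0$.
\end{Lem}

{\sc Proof.}
We may assume that $n\geq1$ and, by (F1), that $S$ is compact.
By \eqref{split} we identify $\G/H$ with a homogeneous complement $W$ of the Lie
algebra of $H$. We use on $W$ graded coordinates of degrees $a_1\leq a_2\leq\cdots$,
and the corresponding Euclidean distance. Since $\pi$ commutes with dilations,
there is $c>0$ such that
\[
\pi(D_r)\subset R_r=\prod_i[-c\,r^{a_i},c\,r^{a_i}].
\]
For $r\leq1$, the box $R_r$ is the union of at most $c_1r^{a_1+\cdots+a_n-na_n}$
sets of diameter at most $r^{a_n}$. The group $\G$ acts smoothly on $\G/H$, so the
mappings $y\lra x\cdot y$, with $x\in S$, are uniformly Lipschitz on $R_1$.
It follows that $\pi(xD_r)=x\cdot\pi(D_r)$ has a cover by sets $E_s$ such that
\[
\sum_s(\mbox{diam}\,E_s)^n\leq c_2\,r^{a_1+\cdots+a_n}=c_2\,r^{\omega_n(H)},
\]
where $c_2$ is independent of $x\in S$ and $r\leq1$.
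If $\mcH^{\omega_n(H)}(S)$ were zero, then $\pi(S)$ would have zero $n$-dimensional
Euclidean Hausdorff measure, contradicting (F4). $\Box$

\begin{Pro}\label{test}
Let $(\sG,M,o)$ be an extension of a stratified group $\G$. Let $\cL$ be a finite
family of nontrivial one parameter subgroups of $\sG$, whose generators generate the Lie
algebra of $\sG$. Let $k,j\geq0$ with $k+j\leq q$, and let $\cF$ be a family of
homogeneous subgroups of $\G$ of dimension at most $j$. Assume that for all
$L_1,\ldots,L_j\in\cL$ the set
\[
L_j\cdots L_1\,o\subset M
\]
is covered by finitely many sets $\gamma Ho$, with $\gamma\in\sG$ and $H\in\cF$.
Then for every $\sigma$-compact set $S\subset\G$ with $\dim S\geq k$ there exists
$H\in\cF$ such that
\[
\mcH^{\omega_n(H)}(S)>0,\qquad\mbox{where}\quad n=k+j-\dim H.
\]
\end{Pro}

{\sc Proof.}
Let $N=\dim\sG$ and $c=q-k-j$. The mapping $g\lra go$ is a fibre bundle over $M$.
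By (F1) and (F3), the $\sigma$-compact set $A_0=\{g\in\sG\mid go\in S\}$ has
dimension at least $N-q+k$.

We apply Theorem~\ref{sweep} on $\sG$ to the left invariant vector fields that
generate the subgroups in $\cL$. Their integral curves are the cosets $gL$.
Thus, for a nonempty $\sigma$-compact set $A\subset\sG$, either $\dim A=N$ or
$\dim(AL)\geq\dim A+1$ for some $L\in\cL$. After $j$ steps we obtain
$L_1,\ldots,L_j\in\cL$ such that
\[
A_0L_1\cdots L_j=\big\{g\in\sG\ \big|\ gL_j\cdots L_1\,o\ \mbox{meets}\ S\big\}
\]
has dimension at least $N-c$. By assumption, this set is covered by finitely many
$\sigma$-compact sets
\[
\{g\in\sG\mid g\gamma Ho\ \mbox{meets}\ S\}=A_0H\gamma^{-1}.
\]
Hence (F1) gives $H\in\cF$ such that
\begin{equation}\label{incid}
\dim(A_0H)\geq N-c.
\end{equation}

We apply Lemma~\ref{fibres} to a compact subset of $A_0H$ of the same dimension and
to the projection $\sG\lra\sG/\G$. The target has dimension $N-q$, so some coset
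$g_0\G$ meets $A_0H$ in a set of dimension at least $q-c=k+j$.
Consider the $\sigma$-compact set $S'=\G\cap g_0^{-1}S$. For $u\in\G$, we have
$g_0u\in A_0H$ if and only if $uH$ meets $S'$, that is, $u\in S'H$.
Therefore $\dim(S'H)\geq k+j$.

By \eqref{split}, the set $S'H$ is homeomorphic to $\pi(S')\times H$, where
$\pi:\G\lra\G/H$ is the projection. Then (F3) gives $\dim\pi(S')\geq n$ and
Lemma~\ref{proj} gives $\mcH^{\omega_n(H)}(S')>0$. Finally, $S'$ is the image of
$S\cap g_0\G$ under the locally Lipschitz mapping $g_0^{-1}$, hence
$\mcH^{\omega_n(H)}(S)>0$. $\Box$

\vskip.25truecm

{\sc Proof of Theorem~\ref{general}.}
We argue by induction on $m=\dim V_1$, the case of the trivial group being obvious.
We may assume that $S$ is compact. If $k=q$, then $S$ has interior points and we take
$W=\cG$.

Let $k<q$. There exists $v$ such that the subgroup $L=\exp(\R X_v)$ satisfies
$\dim(SL)\geq k+1$. Indeed, any $v$ will do if $\dim S>k$, and otherwise we apply
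Theorem~\ref{sweep}. By \eqref{split} and (F3), the image $K$ of $S$ in $\G/L$ has
dimension at least $k$.

Let $\gi$ be the ideal generated by $X_v$ and let $I=\exp\gi$. This ideal is
homogeneous and
\[
\gi=\R X_v\oplus\gi',\qquad\mbox{where}\quad\gi'=\gi\cap(V_2\oplus\cdots\oplus V_\iota).
\]
The quotient $\G/I$ is stratified, and the images of the vectors $X_w$, with $w\neq v$,
form a basis of its first layer. The projection $\ph:\G\lra\G/I$ is Lipschitz and
factors through a mapping $f:\G/L\lra\G/I$. Lemma~\ref{fibres} gives $0\leq i\leq k$
and a compact set $Y\subset\G/I$ such that
\[
\dim Y\geq k-i\qquad\mbox{and}\qquad
\dim\big(K\cap f^{-1}(y)\big)\geq i\quad\mbox{for all}\ y\in Y.
\]
In particular, $i\leq\dim(I/L)=\dim\gi'$. Let $W''$ be an $i$-dimensional homogeneous
subspace of $\gi'$ of least degree. If $y=xI\in Y$, then the image of $I\cap x^{-1}S$
in $I/L$ is homeomorphic to $K\cap f^{-1}(y)$. Lemma~\ref{proj}, applied to the graded
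group $I$ and to its subgroup $L$, yields
\[
\mcH^{d(W'')}\big(S\cap\ph^{-1}(y)\big)>0\qquad\mbox{for every}\quad y\in Y.
\]
By induction, $\mcH^{d(W')}(Y)>0$ for some admissible subspace $W'\subset\cG/\gi$ of
dimension $k-i$, associated with a set $T$ that does not contain $v$.
Then (F5) gives
\[
\mcH^{d(W')+d(W'')}(S)>0.
\]
Lift $W'$ isomorphically to a homogeneous subspace of $\cG$ whose intersection with
$V_1$ is spanned by the $X_w$ with $w\in T$. Let $W$ be the direct sum of this lift and
$W''$. It has dimension $k$ and degree $d(W')+d(W'')$. Since $\gi\subset\gi_T$ and
$W'+\gi_T/\gi=\cG/\gi$, we have $W+\gi_T=\cG$. Hence $W$ is admissible.

To obtain \eqref{univ}, observe that $T=\{1,\ldots,m\}$ forces $W=\cG$. Thus, an
admissible subspace of dimension $k<q$ does not contain $V_1$, and its degree is at
least $d_2+\cdots+d_{k+1}$. $\Box$

\vskip.25truecm

{\sc Proof of Theorem~\ref{main} and Corollary~\ref{formulae}.}
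In each class we exhibit a number $b_k$ that is the degree of a $k$-dimensional
homogeneous subgroup, and we prove that $\mcH^{b_k}(S)>0$ whenever $S$ is
$\sigma$-compact and $\dim S\geq k$. Then
$\sigma_k\leq b_k\leq\beta_k\leq\sigma_k$, so the three numbers coincide and
\eqref{sharp} holds.

\vskip.15truecm
{\em Split flag groups.}
Let $b_k$ be the right hand side of \eqref{fflag}. Let $\sG$ be the connected adjoint
group of $\gs$, and let $\sN$ be the connected subgroup whose Lie algebra is the sum of the
negative root spaces. Let $\sB\subset\sP$ be the parabolic subgroups with Lie algebras
\[
\ga\oplus\bigoplus_{\alpha<0}\gs_\alpha\qquad\mbox{and}\qquad
\gp=\ga\oplus\bigoplus_{|\alpha|\leq0}\gs_\alpha.
\]
Set $M=\sG/\sP$ and $o=\sP$. The orbit $\G o$ is the open Bruhat cell, which is
diffeomorphic to $\G$. The subspace $\gp\oplus V_1$ is invariant under the adjoint action
of $\sP$, and it defines a $\sG$-invariant subbundle of $TM$ that extends the horizontal
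one. Thus $(\sG,M,o)$ is an extension of $\G$. These facts can be found in
Chapter~3 of \cite{CS}.

Let $\cL$ consist of the subgroups $\exp\gs_\alpha$ and $\exp\gs_{-\alpha}$, where
$\alpha$ is simple. Their generators generate $\gs$. We choose representatives in $\sG$ of
the elements of $\cW$, and we denote by $\ell$ the length function and by $s_\alpha$
the reflection in $\alpha$. For a simple root $\alpha$ we have the standard relations
\[
\exp\gs_{\pm\alpha}\subset\sB\cup\sB s_\alpha\sB\qquad\mbox{and}\qquad
s_\alpha\sB w\subset\sB w\sB\cup\sB s_\alpha w\sB,
\]
see Section~1.2 of \cite{War}. By induction on $j$, they imply
\begin{equation}\label{schub}
L_j\cdots L_1\,o\subset\bigcup_{\ell(w)\leq j}\sB w\,o
\qquad\mbox{for all}\quad L_1,\ldots,L_j\in\cL.
\end{equation}
The group $\sB$ is the product of $\sN$ and of the centralizer of $\ga$. The latter is
normalized by $w$ and fixes $o$. Hence
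\[
\sB w\,o=\sN w\,o=w\,(w^{-1}\sN w)\,o.
\]
The Lie algebra of $w^{-1}\sN w$ is the sum of the spaces $\gs_\alpha$ with $w\alpha<0$.
It is the direct sum of $\gh_w$ and of a subalgebra of $\gp$. Both summands are
homogeneous if we give to $\gs_\alpha$ the height of $-w\alpha$ as its degree. Applying
\eqref{split} to this graded group, we get
\begin{equation}\label{cell}
\sB w\,o=wH_w\,o.
\end{equation}
The number of positive roots $\alpha$ with $w\alpha<0$ is $\ell(w)$, and root spaces have
dimension one. Therefore $\dim H_w=\#\Phi_w\leq\ell(w)$.

By \eqref{schub} and \eqref{cell}, Proposition~\ref{test} applies with $j=q-k$ and
$\cF=\{H_w\mid\ell(w)\leq j\}$. Here $n=q-\dim H_w$, so we obtain
\[
\mcH^{Q-d(H_w)}(S)>0\qquad\mbox{for some $w$ with}\quad\#\Phi_w\leq q-k.
\]
Let $w'=w_0w$, where $w_0$ is the longest element of $\cW$. Then $\Phi_{w'}$ is the
complement of $\Phi_w$ in $\{\alpha\mid|\alpha|>0\}$. Hence $Q-d(H_w)=d(H_{w'})$ and
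$\#\Phi_{w'}\geq k$. Take a reduced expression of $w'$ and delete its letters one at a
time from the left. At each step, the set of positive roots sent to negative roots loses
exactly one element. We therefore reach some $w''$ with $\Phi_{w''}\subset\Phi_{w'}$
and $\#\Phi_{w''}=k$. This shows that $Q-d(H_w)\geq d(H_{w''})\geq b_k$, and so
$\mcH^{b_k}(S)>0$.

\vskip.15truecm
{\em Jet groups.}
Let $\sG$ be the group of pairs $(\phi,f)$, where $\phi$ is an orientation preserving
affine automorphism of $\R^p$ and $f\in\cP_{\nu+1}$, with the product
\[
(\phi,f)(\phi',f')=(\phi\phi',\,f+f'\circ\phi^{-1}).
\]
It acts on $M=\G$ by
\[
(\phi,f)\cdot(x,u)=\big(\phi(x),\,u\circ\phi^{-1}+T_{\phi(x)}f\big),
\]
where $T_yf$ is the Taylor polynomial of order $\nu$ of $f$ at $y$. The pairs in which
$\phi$ is a translation and $f\in\cP_\nu$ form a closed copy of $\G$, acting by left
translations. If $f_*$ is the homogeneous part of $f$ of degree $\nu+1$, then
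$T_yf=f-f_*(\,\cdot-y)$. The derivatives of $T_yf$ with respect to $y$ are thus
homogeneous of degree $\nu$ in $\,\cdot-y$, and the action preserves the horizontal
subbundle. With $o=(0,0)$, we have an extension of $\G$.

Let $(e_a)$ and $(\epsilon_c)$ be the canonical bases of $\R^p$ and $\R^r$. Let $E_{ab}$
be the matrix that sends $e_b$ to $e_a$ and annihilates the other basis vectors.
We take for $\cL$ the following one parameter subgroups:
\begin{enumerate}
\item the translations along $e_1$;
\item the subgroups $t\lra(\exp(tE_{ab}),0)$, with $a\leq b+1$;
\item the subgroups $t\lra(\mbox{id},\,t\,x_p^{\nu+1}\epsilon_c)$, with $1\leq c\leq r$.
\end{enumerate}
The first two types generate the Lie algebra of the affine group. The $(\nu+1)$-th powers
of nonconstant affine functions span all polynomials of degree at most $\nu+1$. Hence the
three types together generate the Lie algebra of $\sG$.

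For $0\leq i\leq p$, consider the homogeneous subgroup
$H_i=\spn\{e_1,\ldots,e_i\}\times\{0\}$. If $i<p$, then every $L\in\cL$ maps $H_i$ into
$H_{i+1}$. This is clear for the first two types. The third type fixes $H_i$ pointwise,
because $T_y(x_p^{\nu+1})=0$ when $y_p=0$. Setting $j=\min\{p,q-k\}$, we get
$L_j\cdots L_1\,o\subset H_j$. Proposition~\ref{test}, with $\cF=\{H_j\}$, now gives
\[
\mcH^{b_k}(S)>0,\qquad\mbox{where}\quad b_k=\omega_k(H_j)=d_{j+1}+\cdots+d_{j+k}.
\]
If $j=q-k$, then $b_k$ is the degree of the $k$-dimensional subgroup
$\spn\{e_{j+1},\ldots,e_p\}\times\cP_\nu$. If $j=p$, it is the degree of a
$k$-dimensional homogeneous subspace of the commutative group $\{0\}\times\cP_\nu$.

\vskip.15truecm
{\em Graph groups.}
Let $b_k$ be the right hand side of \eqref{fgraph}. We apply Theorem~\ref{general} with
the basis $(X_v)$. The ideal $\gi_T$ is spanned by the vertices outside $T$ and by the
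edges that have an end outside $T$. Hence $\cG/\gi_T$ has dimension $\#T+e(T)$.
A $k$-dimensional admissible subspace $W$ associated with $T$ therefore satisfies
\[
\#T+e(T)\leq k\qquad\mbox{and}\qquad d(W)=2k-\#T\geq b_k.
\]
This proves that $\mcH^{b_k}(S)>0$.

Now let $T$ realize the maximum in \eqref{fgraph}. The graph has at least $k-\#T$ edges.
If $T$ contains all the vertices, this is the inequality $k\leq q$. Otherwise we add a vertex
to $T$, and by maximality the resulting set $T'$ satisfies $\#T+1+e(T')>k$.
We can thus choose $k-\#T$ edges that include all the edges with both ends in $T$.
Together with the vertices of $T$, they span a $k$-dimensional homogeneous subalgebra of
degree $b_k$.

\vskip.15truecm
{\em Products.}
Suppose that \eqref{sharp} holds in $\G_1$ and in $\G_2$ for all values of $k$.
Let $S\subset\G_1\times\G_2$ be compact, with $\dim S\geq k$, and apply
Lemma~\ref{fibres} to its projection into $\G_1$. We get $i$ and a compact set
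$Y\subset\G_1$ with $\mcH^{\sigma_{k-i}(\G_1)}(Y)>0$, such that the fibre of $S$ over each
point of $Y$ has positive $\mcH^{\sigma_i(\G_2)}$ measure. By (F5), the set $S$ has
positive Hausdorff measure in dimension $\sigma_{k-i}(\G_1)+\sigma_i(\G_2)$.
This number is the degree of a $k$-dimensional homogeneous subgroup of the product,
hence it is at least $\sigma_k(\G_1\times\G_2)$. $\Box$

\vskip.25truecm

{\sc Proof of Corollary~\ref{pairs}.}
By the classification in \cite{LeDT}, a stratified group of dimension at most five is a
direct product of groups from the list
\[
\R,\quad J^1(\R,\R),\quad J^2(\R,\R),\quad J^3(\R,\R),\quad J^1(\R^2,\R),\quad
J^1(\R,\R^2),\quad\mathbb{F},
\]
where $\mathbb{F}$ is the Cartan group, namely the free group of step three on two
generators. The group $\R$ is the graph group of a single vertex. The Cartan group is the
split flag group of type $G_2$ for which $\Theta$ consists of the short simple root.
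Thus Theorem~\ref{main} applies in all cases and shows that the condition on $\beta$
is necessary.

Conversely, let $\sigma_k\leq\beta\leq Q$. Take a totally disconnected compact subset of
$\G$ with positive Haar measure. It has positive $\mcH^\beta$ measure, so by \cite{How} it
contains a compact set $K$ with $0<\mcH^\beta(K)<\infty$. Let $S$ be the union of $K$ and
of a closed ball in a $k$-dimensional homogeneous subgroup of degree $\sigma_k$.
Then $\dim_HS=\beta$, and $\dim S=k$ by (F1). $\Box$

\section{Some remarks}

We conclude with some explicit values and with comments on the scope of the method.

\begin{Exa}{\rm
The free two step group on $m$ generators is the graph group of the complete graph.
Formula \eqref{fgraph} gives $\beta_k=2k-a$, where $a$ is the largest integer with
$a(a+1)/2\leq k$. In a general graph group, $\beta_k=k$ exactly when the graph has $k$
pairwise nonadjacent vertices.

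The model filiform group of dimension $q\geq3$ is $J^{q-2}(\R,\R)$. By \eqref{fjet},
it has $\beta_k=k(k+1)/2$ for every $k<q$.

The group of unitriangular $n\times n$ real matrices is the split flag group of
$\mathfrak{sl}(n,\R)$ for which $\Theta$ contains all the simple roots. By \eqref{fflag},
\[
\beta_k=\min_w\sum_{\substack{i<j\\ w(i)>w(j)}}(j-i),
\]
where $w$ ranges over the permutations of $\{1,\ldots,n\}$ with exactly $k$ inversions.
The following table lists $\beta_k$ in some small groups.
\[
\begin{array}{l|cccccc}
\hfill k&1&2&3&4&5&6\\ \hline
\mbox{Engel group}&1&3&6&7&&\\
\mbox{Cartan group}&1&4&6&9&10&\\
\mbox{free two step group on three generators}&1&3&4&6&8&9\\
\mbox{unitriangular $4\times4$ matrices}&1&2&4&7&9&10
\end{array}
\]
}\end{Exa}

\begin{Rem}{\rm
The derivation of \eqref{incid} uses neither the distance nor the inclusion $S\subset\G$.
Together with \eqref{schub}, it proves a purely topological fact about the flag manifold
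$M=\sG/\sP$. If $S\subset M$ is compact and $\dim S\geq k$, then there exists a Schubert
cell $Z$ of codimension at least $k$ such that $gZ$ meets $S$ for all $g$ in a nonempty open
subset of $\sG$. Moreover, finitely many translates of $\G$ cover $M$. Hence
\eqref{sharp} also holds for compact subsets of $M$, with any Carnot-Carath\'eodory
distance associated with the invariant subbundle.
}\end{Rem}

\begin{Rem}{\rm
By Kostant's theorem \cite{Kos}, the number \eqref{fflag} is the least weight that occurs
in the Lie algebra cohomology $H^k(\cG)$. Such weights are used in \cite{Gr} and \cite{Pan}
to bound the H\"older exponents of homeomorphisms from $\R^q$ to $\G$, by integrating
differential forms. Theorem~\ref{main} gives a bound for each single set, with no
parametrization. In particular, let $\G$ be as in Theorem~\ref{main}, let $k\geq1$ and let
$f:[0,1]^k\lra\G$ be H\"older continuous with exponent $\alpha>k/\sigma_k(\G)$. The image
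of $f$ has Hausdorff dimension at most $k/\alpha<\sigma_k(\G)$. It therefore has
topological dimension less than $k$, and $f$ cannot be injective.
}\end{Rem}

\begin{Rem}\label{limits}{\rm
The assumption that $\gs$ is split enters through the inequality $\dim H_w\leq\ell(w)$.
When root spaces have higher dimension, $j$ sweeps need not be confined to Schubert cells
of dimension $j$. The simplest example is the complex Heisenberg group of real dimension
six, whose degrees are $1,1,1,1,2,2$. Any three independent horizontal vectors generate
the whole second layer, hence $\sigma_4=6$. Theorem~\ref{general} gives
$\beta_4\geq5$, and we do not know the value of $\beta_4$ in this group.
}\end{Rem}

\begin{thebibliography}{99}

\bibitem{BTW}
{\sc Z. M. Balogh, J. T. Tyson, B. Warhurst},
{\em Sub-Riemannian vs. Euclidean dimension comparison and fractal geometry on Carnot
groups}, Adv. Math. {\bf 220} (2009), 560--619.

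\bibitem{Bre}
{\sc G. E. Bredon}, {\em Sheaf Theory}, second edition, Springer, 1997.

\bibitem{CS}
{\sc A. \v Cap, J. Slov\'ak}, {\em Parabolic Geometries I}, Amer. Math. Soc., 2009.

\bibitem{CEM}
{\sc F. Corni, F. Essebei, V. Magnani},
{\em A minimal regularity for the area formula in the Engel group}, arXiv:2602.00346.

\bibitem{Dem}
{\sc M. Demazure}, {\em D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974), 53--88.

\bibitem{Eng}
{\sc R. Engelking}, {\em Dimension Theory}, North-Holland, 1978.

\bibitem{Fed}
{\sc H. Federer}, {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{FS}
{\sc G. B. Folland, E. M. Stein}, {\em Hardy Spaces on Homogeneous Groups},
Princeton University Press, 1982.

\bibitem{Gr}
{\sc M. Gromov}, {\em Carnot-Carath\'eodory spaces seen from within}, in
Sub-Riemannian Geometry, Progr. Math. {\bf 144}, Birkh\"auser, 1996, 79--323.

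\bibitem{How}
{\sc J. D. Howroyd}, {\em On dimension and on the existence of sets of finite positive
Hausdorff measure}, Proc. London Math. Soc. (3) {\bf 70} (1995), 581--604.

\bibitem{HW}
{\sc W. Hurewicz, H. Wallman}, {\em Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kos}
{\sc B. Kostant}, {\em Lie algebra cohomology and the generalized Borel-Weil theorem},
Ann. of Math. (2) {\bf 74} (1961), 329--387.

\bibitem{LeD}
{\sc E. Le Donne}, {\em Metric Lie Groups. Carnot-Carath\'eodory Spaces from the
Homogeneous Viewpoint}, Springer, 2025; arXiv:2410.07291.

\bibitem{LeDM}
{\sc E. Le Donne, V. Magnani}, {\em Measure of submanifolds in the Engel group},
Rev. Mat. Iberoam. {\bf 26} (2010), 333--346.

\bibitem{LeDT}
{\sc E. Le Donne, F. Tripaldi}, {\em A cornucopia of Carnot groups in low dimensions},
Anal. Geom. Metr. Spaces {\bf 10} (2022), 155--289.

\bibitem{Mag10}
{\sc V. Magnani}, {\em Blow-up estimates at horizontal points and applications},
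J. Geom. Anal. {\bf 20} (2010), 705--722; arXiv:0807.4401.

\bibitem{Mag19}
{\sc V. Magnani}, {\em Towards a theory of area in homogeneous groups},
Calc. Var. Partial Differential Equations {\bf 58} (2019); arXiv:1810.08094.

\bibitem{MagVit}
{\sc V. Magnani, D. Vittone}, {\em An intrinsic measure for submanifolds in stratified
groups}, J. Reine Angew. Math. {\bf 619} (2008), 203--232.

\bibitem{Mar}
{\sc S. Marde\v si\'c}, {\em Compact subsets of $R^n$ and dimension of their projections},
Proc. Amer. Math. Soc. {\bf 41} (1973), 631--633.

\bibitem{Pan}
{\sc P. Pansu}, {\em Submanifolds and differential forms on Carnot manifolds, after
M. Gromov and M. Rumin}, arXiv:1604.06333.

\bibitem{Wh}
{\sc B. Warhurst}, {\em Jet spaces as nonrigid Carnot groups},
J. Lie Theory {\bf 15} (2005), 341--356.

\bibitem{War}
{\sc G. Warner}, {\em Harmonic Analysis on Semi-Simple Lie Groups I}, Springer, 1972.

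\bibitem{WY}
{\sc S. Wenger, R. Young}, {\em Lipschitz extensions into jet space Carnot groups},
Math. Res. Lett. {\bf 17} (2010), 1137--1149.

\end{thebibliography}

\end{document}
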